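\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Sig}{\Sigma_2^{p}}

\title{A Complexity Dichotomy for Stability in Trading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trading networks with fully substitutable preferences may have no stable outcome, and deciding whether they have one is known to be $\NP$-hard. We show that this problem is $\Sig$-complete, even if every firm is party to at most three contracts. With two contracts per firm, a stable outcome always exists. We also classify every domain of fully substitutable choice functions that includes the flow-based ones. Either stability can be verified in polynomial time and existence is $\NP$-complete, or verification is $\coNP$-complete and existence is $\Sig$-complete. The criterion is explicit. The laws of aggregate demand and supply together give the first case, but neither law does alone. Finally, it is $\Sig$-complete to decide whether a path-or-cycle-stable outcome exists, and whether some weakly trail-stable outcome is not trail-stable. Fleiner, Jank\'o, Schlotter, and Teytelboym had conjectured that the last problem is $\NP$-complete.
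\end{abstract}

\section{Introduction}

A market designer who wants a stable outcome has two tasks: to propose an outcome, and to make sure that no group of firms would recontract. In two-sided markets and supply chains, substitutable preferences make both tasks easy \citep{GS,Ost,HK}. In \emph{trading networks}, where contracts may form cycles, stable outcomes can fail to exist even under full substitutability \citep{HK,Fle}.

\citet*{FJST} proved that it is $\NP$-complete to decide whether a \emph{flow network} has an outcome immune to blocking paths and cycles. In flow networks these are exactly the stable outcomes, so the existence of stable outcomes is $\NP$-hard in trading networks. They also showed, by a reduction from \textsc{Partition}, that verifying stability is $\coNP$-complete. These results leave the existence problem somewhere between the first and second levels of the polynomial hierarchy. They also leave open which preferences make verification hard. We answer both questions.

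Deciding whether a stable outcome exists is $\Sig$-complete, even when each firm has at most three contracts, and three is best possible (Theorem~\ref{thm:three}). So, unless $\NP=\coNP$, the problem has no polynomial-time translation into satisfiability or integer programming. Two firms with many contracts also suffice (Corollary~\ref{cor:two}).

We derive this from a classification of preference domains (Theorem~\ref{thm:dich}). A firm \emph{multiplies supply} if one more input can lead it to sell two more outputs. It \emph{pools supply} if it can need several new inputs before it will sell one new output. Exchanging inputs and outputs gives the same two notions for demand. If a domain allows both multiplying and pooling of supply, or both for demand, then existence is $\Sig$-complete. In every other domain, stability can be verified by a graph search, and existence is $\NP$-complete. In particular, verification is polynomial under the laws of aggregate demand and supply (Corollary~\ref{cor:lad}).

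The closest earlier work on the positive side is by \citet{HKNOW}. In a model that also allows continuous prices and indifferences, they show that under full substitutability and these two laws, stability is equivalent to \emph{chain stability}, that is, immunity to blocking trails. There can be exponentially many trails, and a firm must evaluate all of its contracts on a trail jointly. Our test (Theorem~\ref{thm:local}) offers firms only single contracts and pairs. In our finite model, it also turns out that stability and chain stability coincide on exactly those domains that fall on the easy side of the dichotomy. For quasilinear preferences with continuous prices, where stable outcomes always exist, \citet{CEV} obtain efficient algorithms from submodular flows. Completeness for $\Sig$ is known for the core of hedonic games \citep{Woe,Pet} and for two-sided matching with constraints \citep{KI,CGH}, but those models do not impose substitutability.

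We then turn to two other concepts studied by \citet{FJST}. The existence of \emph{path-or-cycle-stable} outcomes is $\Sig$-complete even under both aggregate laws (Theorem~\ref{thm:pc}). So is the existence of a \emph{weakly trail-stable} outcome that is not \emph{trail-stable} (Theorem~\ref{thm:weak}). This proves the hardness asserted in their Conjecture~1 and refutes the membership in $\NP$, unless $\NP=\coNP$.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} takes the solution concepts in turn and proves the results. Section~\ref{sec:open} poses a question, and Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

We use the model of \citet*{FJTT} and \citet{FJST}.

\subsection{Ingredients}

A \emph{trading network} has a finite set $F$ of firms and a finite set $X$ of contracts. Contract $x$ has a seller $s(x)$ and a buyer $b(x)\ne s(x)$. For $Y\subseteq X$, let $Y_f^B$ be the contracts in $Y$ that $f$ buys (its \emph{upstream} contracts), let $Y_f^S$ be those that it sells (its \emph{downstream} contracts), and put $Y_f=Y_f^B\cup Y_f^S$. A firm is \emph{terminal} if all its contracts lie on one side. The \emph{degree} of $f$ is $|X_f|$.

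Firm $f$ has a choice function $C^f$, with $C^f(Y)\subseteq Y$ for $Y\subseteq X_f$. We write $C^f_B(Y)$ and $C^f_S(Y)$ for the upstream and downstream parts of $C^f(Y)$. An \emph{outcome} is a set $A\subseteq X$. It is \emph{acceptable} if $C^f(A_f)=A_f$ for all $f$. Given $A$, firm $f$ \emph{accepts} a set $Z\subseteq X\setminus A$ if $Z_f\subseteq C^f(A_f\cup Z_f)$. A non-terminal firm is \emph{idle} if $A_f=\emptyset$ and \emph{busy} otherwise.

In computational problems, choice functions are given by Boolean circuits, and the assumptions on them are promised. Our reductions, except in Corollary~\ref{cor:two}, use a fixed finite list of choice functions, so they work equally well with explicit tables.

\subsection{Assumptions on choice functions}

Throughout the paper, every choice function $C$ has the following three properties.
\begin{itemize}
\item \emph{Same-side substitutability} (SSS): a chosen contract stays chosen when other contracts on its side are withdrawn.
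\item \emph{Cross-side complementarity} (CSC): a chosen contract stays chosen when contracts on the opposite side are added.
\item \emph{Irrelevance of rejected contracts} (IRC): if $C(Y)\subseteq Y'\subseteq Y$, then $C(Y')=C(Y)$.
\end{itemize}
SSS and CSC together are called \emph{full substitutability}.

We impose the next two conditions only where stated. The \emph{law of aggregate demand} (LAD) requires
\[
|C_S(Y')|-|C_S(Y)|\le |C_B(Y')|-|C_B(Y)|
\]
whenever $Y'$ is obtained from $Y$ by adding upstream contracts. Exchanging the buyer and seller of every contract turns a statement into its \emph{dual}. The \emph{law of aggregate supply} (LAS) is the dual of LAD.

\subsection{Flow-based choice functions and domains}

A \emph{flow-based} terminal firm chooses everything it is offered. A flow-based non-terminal firm ranks the contracts on each side. From $Y$ it chooses the best $\min\{|Y_f^B|,|Y_f^S|\}$ contracts on each side. These choice functions satisfy all the conditions above. An idle flow-based firm accepts a set exactly when it buys as many contracts in that set as it sells. A busy flow-based firm of degree three accepts its third contract exactly when it prefers it to the contract it holds on the same side. A \emph{flow network} has only flow-based firms, exactly two of which are terminal.

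A \emph{domain} is a class $\Gamma$ of choice functions that is closed under renaming contracts and contains the flow-based ones. In a \emph{$\Gamma$-network}, all choice functions belong to $\Gamma$.

\begin{definition}\label{def:mp}
A choice function $C$
\begin{enumerate}
\item \emph{multiplies supply} if $|C_S(Y\cup\{x\})|\ge |C_S(Y)|+2$ for some set $Y$ and some upstream contract $x$;
\item \emph{pools supply} if there are a set $K$ with $C(K)=K$, a downstream contract $y\notin K$, and a set $U$ of at least two upstream contracts outside $K$, such that for all $U'\subseteq U$,
\[
y\in C(K\cup U'\cup\{y\})\iff U'=U.
\]
\end{enumerate}
\emph{Multiplying demand} and \emph{pooling demand} are the dual properties.
\end{definition}

\begin{definition}
A domain is \emph{wild} if some member multiplies supply and some member pools supply, or if some member multiplies demand and some member pools demand. Otherwise it is \emph{tame}.
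\end{definition}

\section{Solution concepts and their computational complexity}\label{sec:results}

\subsection{Trail stability}

A \emph{trail} is a non-empty sequence $(x_1,\dots,x_M)$ of distinct contracts with $b(x_{m-1})=s(x_m)$ for $1<m\le M$. It \emph{passes} the firms $s(x_2),\dots,s(x_M)$, and its \emph{ends} are $s(x_1)$ and $b(x_M)$. It is a \emph{path} if these $M+1$ firms are distinct. It is a \emph{cycle} if its ends coincide and there is no other repetition. We also regard a trail as a set of contracts.

For an acceptable outcome $A$, the \emph{transition graph} $H_A$ is the directed graph on $X\setminus A$ with an arc $x\to y$ whenever $b(x)=s(y)$ and this firm accepts $\{x,y\}$. Put
\[
S=\{x\notin A: s(x)\text{ accepts }\{x\}\},\qquad T=\{x\notin A: b(x)\text{ accepts }\{x\}\}.
\]

\begin{definition}
A \emph{locally blocking trail} is a directed $S$--$T$ path in $H_A$, possibly consisting of one vertex. An acceptable outcome is \emph{trail-stable} if it has no locally blocking trail.
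\end{definition}

\citet[Theorem 1]{FJTT} prove that every trading network satisfying full substitutability and IRC has a trail-stable outcome.

\subsection{Stability}

\begin{definition}
A non-empty set $Z\subseteq X\setminus A$ \emph{blocks} $A$ if every firm accepts $Z$. An acceptable outcome is \emph{stable} if no set blocks it, \emph{chain-stable} if no trail blocks it, and \emph{path-or-cycle-stable} if no path or cycle blocks it.
\end{definition}

Our main result is the following dichotomy.

\begin{theorem}\label{thm:dich}
Let $\Gamma$ be a domain.
\begin{enumerate}
\item Suppose that $\Gamma$ is tame. Then, in $\Gamma$-networks, stability can be verified in polynomial time, and deciding whether a stable outcome exists is $\NP$-complete. Every chain-stable outcome is stable.
\item Suppose that $\Gamma$ is wild. Then, in $\Gamma$-networks, verifying stability is $\coNP$-complete, and deciding whether a stable outcome exists is $\Sig$-complete. Some $\Gamma$-network has a chain-stable outcome that is not stable.
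\end{enumerate}
\end{theorem}

\subsubsection{Stability in tame domains}

In a tame domain, the transition graph determines whether an outcome is stable. One direction of the proof uses the shortcutting idea familiar from matroid intersection; compare also the result of \citet{FJTT} that stable outcomes are trail-stable. The other direction is a counting argument.

\begin{theorem}\label{thm:local}
Let $A$ be an acceptable outcome of a $\Gamma$-network, where $\Gamma$ is tame. The following are equivalent:
(i)~$A$ is stable;
(ii)~$A$ is chain-stable;
(iii)~$H_A$ has no directed cycle and no directed $S$--$T$ path.
\end{theorem}

\begin{proof}
For $Y\subseteq X_f\setminus A$, put $c^f(Y)=C^f(A_f\cup Y)\setminus A$. We drop the superscript when the firm is clear. The function $c^f$ inherits SSS, CSC, and IRC, and $f$ accepts $Z$ if and only if $c^f(Z_f)=Z_f$. We use two observations and their duals.
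\begin{itemize}
\item[(O1)] If $W$ consists of downstream contracts, then $c(W)\subseteq S$. This follows from SSS.
\item[(O2)] If $C^f$ does not multiply supply, then adding one upstream contract to $Y$ adds at most one downstream contract to $c(Y)$. Indeed, by CSC the set $C^f_S(A_f\cup Y)$ loses no element, so it gains at most one.
\end{itemize}
The implication (i)$\Rightarrow$(ii) is immediate.

\medskip
``(ii)$\Rightarrow$(iii)'': Suppose that (iii) fails. Among all directed cycles and $S$--$T$ paths of $H_A$, take one, $P$, with the fewest vertices. It is a trail, and we show that it blocks $A$.

Minimality has two consequences. First, if $x$ has a successor on $P$, then that successor is its only out-neighbor in $P$, since any other arc would give a smaller cycle or path. Second, if $P$ is an $S$--$T$ path, then only its first vertex is in $S$. The duals also hold.

\smallskip
\emph{Claim. If a firm $f$ sells a contract $y\in P\setminus c^f(P_f)$, then $|P\cap S|\ge2$ and $C^f$ pools demand.}

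Let $W=P_f^S$. Suppose that $y$ has no predecessor on $P$. Then $P\cap S=\{y\}$, so (O1) and IRC give $c(W)=c(\{y\})=\{y\}$. By CSC, $y\in c(P_f)$, a contradiction.

So $y$ has a predecessor $x$. Let $D=c(\{x\}\cup W)$. By CSC, $x\in D$ because $x\in c(\{x,y\})$, and $y\notin D$ because $y\notin c(P_f)$. If $D=\{x\}$, then IRC gives $c(\{x,y\})=\{x\}$, which is false. If $D=\{x,y'\}$, then IRC gives an arc $x\to y'$, which minimality excludes. Hence $|D\cap W|\ge2$.

Let $y'\in D\cap W$. By SSS, $y'\in c(\{x,y'\})$. There is no arc $x\to y'$, so $c(\{x,y'\})=\{y'\}$. This gives $y'\in S$ by IRC, and $x\notin c(\{x\})$ by CSC. On the other hand, $x\in c(D)$. A minimal set $W'\subseteq D\cap W$ with $x\in c(\{x\}\cup W')$ therefore has at least two elements. So $C^f$ pools demand, with $K=A_f$. This proves the Claim.

\smallskip
Now suppose that some firm $f$ rejects a contract of $P$ that it sells. By the Claim, $|P\cap S|\ge 2$, so $P$ is a cycle of $H_A$. Moreover $P\cap T=\emptyset$. Otherwise, walking backwards along $P$ from a vertex of $T$ to the nearest vertex of $S$ would give a smaller $S$--$T$ path. By the dual of the Claim, no firm rejects a contract of $P$ that it buys.

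Put $U=P_f^B$. Since $P$ is closed, $|U|=|P_f^S|$. Hence $c(P_f)=U\cup W''$ for a set $W''$ of fewer than $|U|$ downstream contracts. We have $c(U\cup W'')=U\cup W''$ by IRC, and $c(U)=\emptyset$ by the dual of (O1). By the dual of (O2), $C^f$ multiplies demand. It also pools demand, which contradicts tameness.

So no seller rejects a contract of $P$. By duality no buyer does, and $P$ blocks $A$.

\medskip
``(iii)$\Rightarrow$(i)'': Assume (iii), and suppose that $Z$ blocks $A$. It suffices to show that every $y\in Z\setminus S$ has an in-neighbor in $Z$. By duality, every contract in $Z\setminus T$ then has an out-neighbor in $Z$. A maximal directed path in the acyclic graph $H_A[Z]$ is then an $S$--$T$ path, contrary to (iii).

Suppose that $y\in Z\setminus S$ has no in-neighbor in $Z$, and let $g=s(y)$. By SSS, $y\in c^g(Z_g^B\cup\{y\})$. Take a minimal $U_0\subseteq Z_g^B$ with $y\in c^g(U_0\cup\{y\})$. By IRC and minimality, all of $U_0\cup\{y\}$ is chosen. Our assumptions on $y$ give $|U_0|\ge2$, so $C^g$ pools supply. By tameness, no firm multiplies supply. Also, each $u\in U_0$ has $c^g(\{u,y\})=\{u\}$ by SSS and minimality, so $u\in T$ by IRC.

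Let $R$ be the set of contracts from which $T\cap Z$ can be reached in $H_A[Z]$. Then $R\supseteq U_0$ is non-empty, and $R\cap S=\emptyset$ by (iii). Fix any firm $f$. Let $W=R_f^S$, and let $U$ be the upstream part of $c(Z_f^B\cup W)$. By SSS, this choice contains $W$, so $c(U\cup W)=U\cup W$ by IRC. By (O1), $c(W)=\emptyset$. Thus (O2) gives $|W|\le|U|$.

For $u\in U$, the set $c(\{u\}\cup W)$ contains $u$ by SSS, and at most one element of $W$ by (O2). By IRC, either $u\in T$ or $u$ has an out-neighbor in $W$. In both cases $u\in R$. Therefore
\[
|R_f^S|=|W|\le |U|\le |R_f^B| .
\]
Summed over all firms, both outer terms give $|R|$. So at every firm $U=R_f^B$ and $|U|=|W|$.

If $c(\{u\}\cup W)=\{u\}$ for some $u\in U$, then adding the rest of $U$ one contract at a time gives $|W|\le|U|-1$ by (O2), which is false. Hence every $u\in R_f^B$ has an out-neighbor in $R$. This holds for all $f$, so $H_A[R]$ contains a directed cycle, contrary to (iii).
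\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}, part 1]
We can test acceptability and construct $H_A$, $S$, and $T$ with $O(|X|^2)$ evaluations of choice functions. A graph search then checks condition (iii). Hence verification is polynomial and existence is in $\NP$. Existence is $\NP$-hard already for flow networks \citep[Corollary 1]{FJST}. The last assertion is part of Theorem~\ref{thm:local}.
\end{proof}

\begin{corollary}\label{cor:lad}
If all choice functions satisfy LAD and LAS, then stability can be verified in polynomial time with $O(|X|^2)$ oracle calls, and deciding whether a stable outcome exists is $\NP$-complete.
\end{corollary}

\begin{proof}
By SSS, offering one more upstream contract raises $|C_B|$ by at most one. So LAD rules out multiplying supply. Dually, LAS rules out multiplying demand.
\end{proof}

\subsubsection{Stability in wild domains}

All our reductions start from the following problem. We are given a formula $\varphi$ in conjunctive normal form, with at most three literals per clause, whose variables are divided into \emph{existential} and \emph{universal} ones. An assignment $\alpha$ to the existential variables is \emph{winning} if $\varphi(\alpha,\beta)$ is false for every assignment $\beta$ to the universal variables. Deciding whether a winning assignment exists is $\Sig$-complete \citep{Sto,Wra}. We may assume that there is at least one variable and no empty clause. By adding the clauses $v\vee\bar v$, we may also assume that every literal occurs.

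We first describe how an outcome encodes $\alpha$. The gadget is the two-route node gadget of \citet{FJST}, with different outside connections. We write $fg$ for a contract sold by $f$ to $g$.

For each existential literal, a \emph{switch} has its own flow-based firms $\sigma,p,a,a',d,d',q,\tau$, of which $\sigma$ and $\tau$ are terminal. Its internal contracts are those of the two routes
\[
(\sigma p,\ pa,\ aa',\ a'q,\ q\tau)\qquad\text{and}\qquad(\sigma p,\ pd,\ dd',\ d'q,\ q\tau).
\]
It also has an \emph{input} bought by $d$ and an \emph{output} sold by $d'$. The switches of $v$ and $\bar v$ are joined by two \emph{links}: firm $a'$ of each sells a contract to firm $a$ of the other. Firm $p$ prefers $pa$ to $pd$, and $q$ prefers $d'q$ to $a'q$. Firms $a,a',d,d'$ rank links, inputs, and outputs last. All degrees are at most three.

A switch is \emph{open} in an outcome if its firms hold exactly the first route, and \emph{closed} if they hold exactly the second. In an open switch, $d$ and $d'$ are idle, so they accept the set formed by the input, $dd'$, and the output.

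\begin{lemma}\label{lem:switch}
Consider the switches of $v$ and $\bar v$ in any network that contains them.
\begin{enumerate}
\item A path-or-cycle-stable outcome contains neither output. If it also contains neither input, then each switch is open or closed, and at least one is open.
\item Suppose that one switch is open and the other is closed in $A$, and that $Z$ blocks $A$. Then $Z$ involves no firm of the closed switch. Its contracts at the open switch, if any, are the input, $dd'$, and exactly one of $d'q$ and the output.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $d'$ holds the output, then it accepts $\{d'q\}$. Hence $(d'q)$ is a blocking path if $q$ is busy, and $(d'q,q\tau)$ is one if $q$ is idle. Likewise, if $a$ holds a link, then $(pa)$ or $(\sigma p,pa)$ is a blocking path. So the outcome has no outputs and no links. If it has no inputs either, then each switch is open, closed, or unused. In an unused switch, either route is a blocking path. If both switches are closed, then the links and the two contracts $aa'$ form a blocking cycle.

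2. In the open switch, $p$ rejects $pd$, and $a$ and $a'$ reject the links. In the closed switch, $d$ rejects the input, $d'$ rejects the output, and $q$ rejects $a'q$. The statement follows because each idle firm buys as many contracts of $Z$ as it sells.
\end{proof}

Next, we put multiplying and pooling into a form that can be used in a circuit.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item If $C$ multiplies supply, then there are a set $K$ and, outside $K$, an upstream contract $x$ and distinct downstream contracts $y_1,y_2$, such that
\[
C(K\cup\{y_1,y_2\})=K\quad\text{and}\quad\{x,y_1,y_2\}\subseteq C(K\cup\{x,y_1,y_2\}).
\]
\item If $C$ pools supply, with $K,U,y$ as in Definition~\ref{def:mp}, then
\[
C(K\cup\{y\})=K\quad\text{and}\quad U\cup\{y\}\subseteq C(K\cup U\cup\{y\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $Y$ and $x$ from Definition~\ref{def:mp}, and distinct $y_1,y_2\in C_S(Y\cup\{x\})\setminus C_S(Y)$. Put $K=C(Y)$. The first equality follows from IRC. By SSS, the upstream contracts of $Y\setminus K$ are rejected from $Y\cup\{x\}$, so withdrawing them does not change the choice. Now withdraw the downstream contracts of $Y\setminus(K\cup\{y_1,y_2\})$. By SSS, $y_1$ and $y_2$ are chosen from the remaining set $K\cup\{x,y_1,y_2\}$. So is $x$, since otherwise IRC would contradict the first equality.

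2. Since $y$ is rejected from $K\cup\{y\}$, IRC gives the first equality. If some $u\in U$ were rejected from $K\cup U\cup\{y\}$, then by IRC $y$ would still be chosen without $u$, contrary to the definition.
\end{proof}

The reduction below runs a monotone circuit in a loop. A loop between one multiplying firm and one pooling firm also underlies the \textsc{Partition} reduction of \citet[Theorem 4]{FJST}. Here we must also ensure that a blocking set can use the circuit while a stable outcome cannot.

\begin{proof}[Proof of Theorem~\ref{thm:dich}, part 2]
Whether a given set blocks a given outcome can be checked in polynomial time. So verification is in $\coNP$ and existence is in $\Sig$. For hardness, by duality we may assume that $\Gamma$ contains a function that multiplies supply and a function that pools supply. Fix them and their data from Lemma~\ref{lem:normal}, and put $k=|U|$.

\medskip
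\emph{Devices.} We use switches and four other kinds of \emph{device}. A device buys its inputs and sells its outputs.
\begin{itemize}
\item A \emph{selector} is a flow-based firm with one input and two outputs.
\item An \emph{OR gate} is a flow-based firm with two inputs and one output.
\item A \emph{copier} is a firm with the multiplying function, input $x$, and outputs $y_1,y_2$.
\item An \emph{AND gate} is a firm with the pooling function, inputs $U$, and output $y$.
\end{itemize}
Rankings that we do not specify are arbitrary. For a copier or AND gate $f$, let $K_f$ be its copy of the relevant set $K$. The other party to each contract in $K_f$ is a new flow-based terminal. If a contract $z$ of $f$ is not an input, an output, or in $K_f$, then its other party is a new \emph{plug}. A plug is a flow-based firm that ranks $z$ last and has two more contracts, one bought from and one sold to a new flow-based terminal.

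A \emph{wire} joins an output of one device to an input of another. It consists of a new flow-based firm, its \emph{guard}, which buys the output and sells the input. The guard can also sell a \emph{spill} contract to a new flow-based terminal, and it ranks the spill first.

\medskip
\emph{The network.} Express each clause as a tree of OR gates, and the conjunction of the clauses as a tree of $k$-input AND gates. We repeat clauses as needed so that the latter tree exists and has at least two gates. The wire leaving the top AND gate is the \emph{root wire}.

The root wire feeds a tree of copiers with one branch for each universal variable and one for each existential literal. The branch of a universal variable $v$ enters a selector, whose outputs represent $v$ and $\bar v$. The branch of an existential literal enters its switch, whose output represents that literal. A further tree of copiers takes each literal to its occurrences in the clauses. A tree with one leaf is just a wire.

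This is a $\Gamma$-network, and it can be built in polynomial time. Every device has an input, and the wires other than the root wire form an acyclic directed graph on the devices.

Call an outcome \emph{quiet} if it consists of all the sets $K_f$, the two terminal contracts of every plug, and one route of every switch, with at least one switch open for each existential variable. Quiet outcomes are acceptable. Let $A_\alpha$ be the quiet outcome whose open switches are those of the literals true under $\alpha$.

\medskip
\emph{Step 1: every stable outcome $A$ is quiet.}
If $A$ contained an input of a device, then the spill of the guard selling that input would block $A$. So $A$ contains no inputs, and Lemma~\ref{lem:switch} shows that the switches are as required. Selectors and OR gates are idle.

If a plug were idle, its two terminal contracts would block $A$. If it held $z$, then its terminal contract on the side of $z$ would block $A$. So each plug holds exactly its terminal contracts.

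Let $f$ be a copier or an AND gate. Then $A_f$ contains only outputs and contracts of $K_f$. By Lemma~\ref{lem:normal} and IRC, $C^f(A_f\cup K_f)=K_f$. If $K_f\setminus A$ were non-empty, it would therefore block $A$. Hence $K_f\subseteq A_f$, and $A_f=C^f(A_f)=K_f$. Finally, no device sells an output, so all guards are idle.

\medskip
\emph{Step 2: let $A$ be quiet, and suppose that the switches of all literals true under $\alpha$ are open. If $\alpha$ is not winning, then $A$ is blocked.}
Take $\beta$ with $\varphi(\alpha,\beta)$ true. Declare the root wire \emph{live}, and process the devices in topological order as follows.
\begin{itemize}
\item A copier or AND gate whose incoming wires are all live uses all its inputs and outputs.
\item An OR gate with a live incoming wire uses one such input and its output.
\item A selector uses its input and the output that is true under $\beta$.
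\item The switch of a literal true under $\alpha$ uses its input, $dd'$, and its output.
\end{itemize}
Other devices use nothing. A wire becomes live when the output at its start is used. All wires into selectors and switches are live, and a wire representing a literal or subformula is live exactly when that literal or subformula is true. In particular, the top AND gate uses its output, in agreement with our declaration about the root wire.

Let $Z$ consist of the used contracts, together with the spill of each live wire that ends in an unused input. Then $Z\cap A=\emptyset$. Each flow-based non-terminal firm involved in $Z$ is idle and has one contract of $Z$ on each side, so it accepts $Z$. Terminals accept everything, and copiers and AND gates accept $Z$ by Lemma~\ref{lem:normal}. So $Z$ blocks $A$.

\medskip
\emph{Step 3: if a set $Z$ blocks $A_\alpha$, then $\alpha$ is not winning and $Z$ is not a trail.}
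Each plug rejects its third contract. So at a copier or AND gate, $Z$ contains only inputs and outputs. The definitions and Lemmas~\ref{lem:switch} and~\ref{lem:normal} give the following facts.
\begin{itemize}
\item If $Z$ contains an output of a device, then it contains an input of that device. For an AND gate, it contains all the inputs.
\item $Z$ contains at most one output of each selector, and no output of a closed switch.
\item If a guard sells a contract of $Z$, then it buys one.
\end{itemize}
Call a wire \emph{active} if its guard buys a contract of $Z$. Each contract of $Z$ involves a guard or lies in a switch whose input is in $Z$. So some wire is active. Each active wire leaves a device that has an active incoming wire. Tracing backwards and using acyclicity, we find that the root wire is active.

Let $\beta$ make $v$ true exactly when the selector output representing $v$ is in $Z$. By induction along the circuit, every active wire that represents a literal or subformula represents one that is true under $(\alpha,\beta)$. The root wire represents $\varphi$, so $\alpha$ is not winning.

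Descending from the root wire, we also see that $Z$ contains all inputs and the output of every AND gate. So at least two firms buy more contracts of $Z$ than they sell. A trail has at most one such firm.

\medskip
By Steps 1 and 2, a stable outcome yields a winning assignment. By Step 3, $A_\alpha$ is stable whenever $\alpha$ is winning. So existence is $\Sig$-hard. If there are no existential variables, then the unique quiet outcome is stable exactly when $\varphi$ is unsatisfiable. So verification is $\coNP$-hard. When $\varphi$ is satisfiable, that outcome is not stable, but it is chain-stable by Step 3.
\end{proof}

We can now give the complexity of the unrestricted problem, with the best possible bound on degrees.

\begin{theorem}\label{thm:three}
Under full substitutability and IRC, it is $\Sig$-complete to decide whether a trading network has a stable outcome, and $\coNP$-complete to verify stability. Both statements hold even if every firm has degree at most three and satisfies LAS, and likewise with LAD in place of LAS. If every firm has degree at most two, then a stable outcome exists.
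\end{theorem}

\begin{proof}
Define choice functions on $\{x,y_1,y_2\}$ and on $\{x_1,x_2,y\}$, where the $x$'s are upstream, by
\[
C(Y)=\begin{cases}Y&\text{if }x\in Y,\\ \emptyset&\text{otherwise,}\end{cases}
\qquad
C'(Y)=\begin{cases}Y&\text{if }x_1,x_2\in Y,\\ Y\setminus\{y\}&\text{otherwise.}\end{cases}
\]
Each always chooses the upstream contracts offered, and chooses the downstream contracts offered exactly when all its upstream contracts are available. So both satisfy SSS, CSC, IRC, and LAS. With $K=\emptyset$, they serve as copier and AND gate in the preceding proof, and all degrees in that network are then at most three. The version with LAD follows by duality.

Now suppose that all degrees are at most two. We may treat each connected component separately. No firm multiplies supply or demand, so Theorem~\ref{thm:local} applies. If a component has no cycle of contracts, then its transition graphs are acyclic, and any trail-stable outcome is stable. Otherwise the component is a single cycle, and each firm has one contract on each side. In that case CSC shows that $A\cup Z$ is acceptable whenever $Z$ blocks an acceptable outcome $A$. So an inclusion-maximal acceptable outcome is stable.
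\end{proof}

\begin{corollary}\label{cor:two}
Deciding whether a stable outcome exists is $\Sig$-complete in trading networks with two firms.
\end{corollary}

\begin{proof}
Take a network from Theorem~\ref{thm:three}, and subdivide each contract by a new flow-based firm. Acceptable outcomes, and the sets that block them, contain both halves of a contract or neither. So the answer is unchanged. Merge all the old firms into one firm and all the new firms into another, letting each constituent choose among its own contracts as before. This preserves SSS, CSC, IRC, the acceptable outcomes, and the blocking sets.
\end{proof}

\subsection{Path-or-cycle stability}

Path-or-cycle stability is weaker than stability, yet LAD and LAS do not lower its complexity. The reason is that a blocking path or cycle may not revisit a firm, and this rule can encode the classical problem of finding a path that avoids forbidden pairs \citep{GMO}.

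The \emph{skeleton} of $\varphi$ is a sequence of \emph{layers}: first one for each variable, then one for each clause. A layer has two flow-based firms, a \emph{fork} that buys a single \emph{entry} contract and a \emph{join} that sells a single \emph{exit} contract. The exit of each layer is the entry of the next. Parallel paths, called \emph{lanes}, lead from the fork to the join. The layer of variable $v$ has two lanes, labeled $v$ and $\bar v$. A clause layer has one lane for each of its literals.

For each clause lane, labeled $\ell$ say, there is a firm of degree four, a \emph{junction}, that lies both on this lane and on the variable lane labeled $\bar\ell$. The variable lane enters the junction by a contract $w$ and leaves by $z$. The clause lane enters by $y$ and leaves by $x$. A variable lane visits its junctions in any fixed order.

A \emph{tour} is a trail that follows one lane in every layer, from the first entry to the last exit. Its variable lanes define an assignment. By construction:
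\begin{itemize}
\item[$(*)$] An assignment satisfies $\varphi$ if and only if it is defined by a tour that passes no junction twice.
\end{itemize}

\begin{theorem}\label{thm:pc}
It is $\Sig$-complete to decide whether a trading network has a path-or-cycle-stable outcome, even if every firm satisfies LAD and LAS and has degree at most four. For degrees at most three, the problem is in $\NP$.
\end{theorem}

\begin{proof}
Membership in $\Sig$ is clear. Take the skeleton, and let each junction choose the union of those of the pairs $\{w,z\}$ and $\{y,x\}$ that are offered in full. A junction thus acts as two independent flow-based firms, and satisfies all our conditions. Route the variable lane of each existential literal through the input, $dd'$, and output of its switch. Join the last exit to the first entry by a wire, with a guard and a spill as before. We show that a path-or-cycle-stable outcome exists if and only if a winning assignment exists.

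``$\Rightarrow$'': Let $A$ be path-or-cycle-stable. The first entry is not in $A$, since otherwise the spill would be a blocking path. By Lemma~\ref{lem:switch}, no switch output is in $A$. Following the lanes forward, layer by layer, we see that all forks, junctions, and joins are idle and that no switch input is in $A$. So the guard is idle, and by Lemma~\ref{lem:switch} there is an assignment $\alpha$ whose true literals have open switches. If $\alpha$ were not winning, $(*)$ would give a tour that uses only open switches and passes no junction twice. This tour is a cycle through idle firms, and each of them accepts it. So $\alpha$ is winning.

``$\Leftarrow$'': Let $\alpha$ be winning. Let $A$ consist of the routes that open the switches of true literals and close the others. Suppose that a path or cycle $Z$ blocks $A$. An idle fork, join, or guard sells a contract of $Z$ only if it buys one. A junction sells a contract of $Z$ only if it buys the preceding contract on the same lane. Together with Lemma~\ref{lem:switch}, this lets us trace backwards indefinitely from any contract of $Z$. So $Z$ contains a tour, and this tour avoids the closed switches. It passes no junction twice, because a path or cycle has at most two contracts at each firm. By $(*)$, $\alpha$ is not winning, a contradiction.

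Finally, suppose that all degrees are at most three, so that no trail passes a firm twice. The blocking cycles are then exactly the directed cycles of $H_A$. The blocking paths from $x\in S$ to $y\in T$, where $s(x)\ne b(y)$, are exactly the directed $x$--$y$ paths of $H_A$ that use no arc at firm $s(x)$ or firm $b(y)$. Both kinds can be detected in polynomial time.
\end{proof}

\subsection{Weak trail stability}

Our last solution concept is due to \citet{FJTT}.

\begin{definition}
A trail $(x_1,\dots,x_M)$ disjoint from $A$ is \emph{sequentially blocking} if $x_1\in S$, $x_M\in T$, and at least one of the following holds:
\begin{enumerate}
\item $s(x_m)$ accepts $\{x_1,\dots,x_m\}$ for all $1<m\le M$;
\item $s(x_m)$ accepts $\{x_{m-1},\dots,x_M\}$ for all $1<m\le M$.
\end{enumerate}
An acceptable outcome is \emph{weakly trail-stable} if it has no sequentially blocking trail.
\end{definition}

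\citet[Conjecture 1]{FJST} conjectured that the problem in the next theorem is $\NP$-complete. The theorem shows that the problem is indeed $\NP$-hard, and that the full conjecture holds if and only if $\NP=\coNP$.

\begin{theorem}\label{thm:weak}
It is $\Sig$-complete to decide whether a trading network has a weakly trail-stable outcome that is not trail-stable, even if every firm satisfies LAD and LAS and has degree at most four.
\end{theorem}

\begin{proof}
For membership, guess an acceptable outcome and a locally blocking trail, and check universally that no trail is sequentially blocking.

For hardness, take the skeleton. Let a flow-based terminal $\sigma$ sell the first entry, and let a flow-based terminal $\tau$ buy the last exit. Insert a \emph{latch} into the variable lane of each existential literal. A latch consists of two consecutive flow-based firms $g,g'$ on the lane and an extra contract $g'g$, which both rank first. Each junction chooses the first available set in the list
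\[
\{y,z\}\succ\{w,z\}\succ\{y,x\}\succ\emptyset .
\]
This preference is modeled on the example with which \citet{FJTT} separate the two concepts. If offered, $y$ is chosen when $z$ or $x$ is available, and $w$ is chosen when $z$ is available and $y$ is not. Dually, $z$ is chosen when $y$ or $w$ is available, and $x$ is chosen when $y$ is available and $z$ is not. So SSS and CSC hold. IRC holds because the choice comes from a ranking. LAD and LAS hold because a junction always buys as many contracts as it sells.

Let $A$ be acceptable. Every non-terminal firm chooses either nothing or one contract on each side. So an idle firm accepts no single contract. A busy firm accepts no set with contracts on both sides. For a flow-based firm, this is because one of its sides has only one contract. For a junction, it is because the junction chooses $\{y,z\}$ from all four contracts and cannot be holding $\{w,x\}$.

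It follows that a locally or sequentially blocking trail passes only idle firms, and that these differ from its ends. A sequentially blocking trail cannot pass a firm twice, since that firm would have to accept at least four contracts. Only junctions have enough contracts on both sides to be passed twice. Hence:
\begin{itemize}
\item[$(**)$] The sequentially blocking trails are exactly the locally blocking trails that pass no junction twice.
\end{itemize}

Let $e$ be the exit of the last variable layer. Call the other contracts \emph{left} or \emph{right} according to whether they belong to variable layers or to clause layers. No junction chooses $\{w,x\}$. So a trail in which each consecutive pair is chosen by the firm between them can get from a left contract to a right contract only through $e$.

\emph{Case 1: $e\in A$.} Suppose that $A$ is not trail-stable, and take a shortest locally blocking trail. It never moves from left to right. So if it passes a junction twice, it uses $(y,x)$ first and $(w,z)$ later. The junction is idle and accepts $\{y,z\}$, so going directly from $y$ to $z$ gives a shorter locally blocking trail. Thus the trail passes no junction twice. By $(**)$, $A$ is not weakly trail-stable. No outcome in this case is of the kind we seek.

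\emph{Case 2: $e\notin A$.} An acceptable outcome is a firm-disjoint union of cycles and at most one path from $\sigma$ to $\tau$. Without $e$ there is no such path, and each cycle is entirely left or entirely right. So $A$ is a union of latch cycles $\{gg',g'g\}$. Conversely, every such union is acceptable. Call a lane \emph{free} if it contains no busy latch.

Busy latch firms hold their first choices, so every locally blocking trail runs from $\sigma$ to $\tau$. It cannot move from right to left, since it would then need $e$ twice. It cannot use a contract $g'g$, since it would then need $gg'$ twice. So the locally blocking trails are exactly the tours along free lanes.

Therefore $A$ fails to be trail-stable exactly when every existential variable has a free lane. By $(*)$ and $(**)$, $A$ is weakly trail-stable exactly when no assignment that uses only free lanes satisfies $\varphi$. If both conditions hold, then choosing a free lane for each existential variable gives a winning assignment. Conversely, if $\alpha$ is winning, then the latch cycles of the literals false under $\alpha$ form an outcome that meets both conditions.
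\end{proof}

\section{Open question}\label{sec:open}

Theorem~\ref{thm:dich} classifies domains only for stability. For path-or-cycle stability the boundary lies elsewhere, unless $\NP=\coNP$: existence is $\Sig$-complete on the tame domain of Theorem~\ref{thm:pc}, yet it is in $\NP$ for the degree-three networks of Theorem~\ref{thm:three}. We do not know whether every domain makes the existence of path-or-cycle-stable outcomes either $\NP$-complete or $\Sig$-complete.

\section{Conclusion}\label{sec:concl}

The existence of stable outcomes in fully substitutable trading networks is complete for the second level of the polynomial hierarchy, already with three contracts per firm. The step up from flow networks occurs exactly when firms can both multiply and pool on the same side of the market. When they cannot, as under the laws of aggregate demand and supply, a stable outcome is still hard to find. A proposed outcome, however, can be checked by asking each firm about single contracts and pairs.

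\end{document}
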